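\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\LieK}{\mathrm{Lie}^{\text{\textexclamdown}}}
\newcommand{\LeibK}{\mathrm{Leib}^{\text{\textexclamdown}}}
\newcommand{\LieD}{\mathrm{Lie}^{\diamond}}
\newcommand{\EL}{EL_\infty}
\newcommand{\Comc}{\mathrm{Com}^c}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:poly}}
\newtheorem*{thmC}{Theorem \ref{thm:opt}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

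\title{On weak Lie $n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit dg cooperad over $\ZZ$, with free symmetric group actions, which resolves the Koszul dual cooperad of the Lie operad in all degrees. Its part of degree at most $4$ is the cooperad by which Dehling defined \emph{weak Lie 3-algebras}, so it solves the extension problem left open in his work. It has fewer generators than the surjections cooperad of Brantner--Campos--Nuiten. We then reduce the growth of the number of generators from exponential to polynomial, and we determine the least possible growth for a quasi-free cofibrant resolution of the Lie operad. We obtain \emph{weak Lie $n$-algebras} for every $n$, with homotopy transfer and skew-symmetrization. As an application, the $L_\infty$-algebra and the dg Leibniz algebra of an $n$-plectic manifold are shown to be isomorphic as weak Lie $n$-algebras for all $n$.
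\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Lie bracket obeys two axioms, skew-symmetry and the Jacobi identity, and an $L_\infty$-algebra relaxes only the second. Over a field of characteristic $0$ this suffices for homotopy theory, since the cobar construction $L_\infty=\Omega\LieK$ on the Koszul dual cooperad is a cofibrant resolution of $\Lie$. Over $\ZZ$ it is still a resolution, but it is not cofibrant, because the symmetric groups act on its generators by the sign representation. There is also a geometric reason to relax the first axiom. The natural brackets of Courant algebroids and of multisymplectic manifolds are skew-symmetric only up to homotopy. Roytenberg's \emph{weak Lie 2-algebras} \cite{Roy} relax both axioms on a 2-term complex.

The cobar-bar construction applied to the tensor product of $\Lie$ with the Barratt--Eccles operad is a cofibrant resolution over any ring \cite{BF,DV}, but a very large one. To get a small one, Dehling \cite{Deh} proposed to resolve the cooperad $\LieK$ by an $\Sy$-free dg cooperad, beginning with the Koszul dual $\LeibK$ of the Leibniz operad. By solving linear systems he constructed such a cooperad $\LieD_3$ in degrees at most $4$. He proved that its twisted composite product with $\Lie$ is acyclic in degrees at most $3$, and he used it to define \emph{weak Lie 3-algebras}. He left open whether $\LieD_3$ extends to a complete resolution.

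Two later works are close to this question. Brantner, Campos and Nuiten \cite{BCN} put a cooperad structure on the surjection complexes of \cite{MS,BF}. After suspension, their \emph{surjections cooperad} is a complete $\Sy$-free resolution of $\LieK$, and to our knowledge it is the smallest one known. It does not extend $\LieD_3$: in arity $3$ it has $1,3,7$ generators in the first three degrees, where $\LieD_3$ has $1,2,3$. In arity $n$ its ranks grow like $(n-1)^d$ with the degree $d$. Borsten, Kim and Saemann \cite{BKS} extend Roytenberg's notion to arbitrary complexes in another direction, and they name the inclusion of weak Lie 3-algebras as an open problem.

In Section \ref{S:res} we answer Dehling's question by a closed formula.

\begin{thmA}
There is an explicit $\Sy$-free dg cooperad $\LieD$ over $\ZZ$, with a quasi-isomorphism of dg cooperads $\psi\colon\LieD\to\LieK$, whose part of degree at most $4$ is isomorphic to $\LieD_3$. Over every commutative ring, $\EL=\Omega\LieD\to\Lie$ is a cofibrant resolution, and $\LieD\circ_{\kappa\psi}\Lie$ is acyclic in all arities $n\geq2$.
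\end{thmA}

The cooperad $\LieD$ is spanned by sequences of words with disjoint alphabets. As a complex it is a cobar construction on the surjection complexes, in the manner of Milgram's models for iterated loop spaces \cite{Mil}. Its decomposition map lets an outer and an inner word overlap in single letters, a device familiar from the surjection operad and cooperad \cite{MS,BF,BCN}. The new feature is that one word may be cut at several places at once, so that its inner part falls into several words. This accounts for the irregular term in Dehling's formula for the decomposition of $l_{3;1,2}$. In each arity $n\geq3$, and in each degree but the lowest, $\LieD$ has strictly fewer generators than the surjections cooperad (Proposition \ref{pp:size}).

The ranks of $\LieD$ still grow exponentially. Section \ref{S:small} removes this growth without changing the low degrees, at the price of making choices.

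\begin{thmB}
For each $k\geq1$, the map $\psi$ factors through an $\Sy$-free resolution $\cC\to\LieK$ of dg cooperads such that $\LieD(n)\to\cC(n)$ is bijective in degrees at most $n-1+k$, and $\rk\cC(n)_d=O(d^{\,n-2})$ for every $n\geq2$.
\end{thmB}

If the differential of the resolution of $\Lie$ need not be quadratic, the optimal exponent can be found.

\begin{thmC}
For each $k\geq1$ there is a quasi-free cofibrant resolution of $\Lie$ over $\ZZ$ which agrees with $\EL$ in degrees at most $k$, and whose generators of arity $n\geq2$ and degree $d$ have rank $O(d^{\lfloor n/2\rfloor-1})$. In no arity can this exponent be lowered.
\end{thmC}

We do not know the optimal exponent for cooperads. By these two theorems it lies between $\lfloor n/2\rfloor-1$ and $n-2$.

In Section \ref{S:alg} we define \emph{weak Lie $n$-algebras}. For $n=2$ and $n=3$ they are those of Roytenberg and Dehling, and the usual homotopy transfer argument applies to them. In Section \ref{S:skew} we show that a weak Lie $n$-algebra is isomorphic to an $L_\infty$-algebra on the same complex once $(n+1)!$ is invertible. Section \ref{S:appl} concerns the $L_\infty$-algebra and the dg Leibniz algebra that Rogers attached to an $n$-plectic manifold. They were known to be isomorphic as weak Lie $n$-algebras for $n=2$ \cite{Rog} and $n=3$ \cite{Deh}; see \cite{BKS} for related structures. We prove this for all $n$.

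\section{Preliminaries}

This section fixes notation and records one standard identity. Our references for operads are \cite{LV,Fre}, and our conventions for twisting morphisms are those of \cite{Deh}.

\subsection{Conventions}
Operads and cooperads are constructed over $\ZZ$ and then extended to a commutative ring $\KK$. Complexes are homologically graded, and $\rk$ is the rank as an abelian group. Cofibrancy refers to the model structure on reduced dg operads \cite{BM}. The differential of a complex of maps is written $\partial$.

\subsection{Cooperads}
We regard $\Sy$-modules as functors on nonempty finite sets and bijections. Our cooperads are $\ZZ$ in arity $1$. For $\emptyset\neq J\subset I$, put $I/J=(I\setminus J)\sqcup\{*\}$. A dg cooperad structure on $\cC$ is a family of natural chain maps
\[
\Delta_J\colon\cC(I)\to\cC(I/J)\otimes\cC(J)
\]
which are the canonical isomorphisms when $|J|=1$ or $J=I$, and which satisfy
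\begin{align}
(1\otimes\Delta_{J'})\Delta_J&=(\Delta_{J/J'}\otimes1)\Delta_{J'} &&\text{for } J'\subset J,\label{eq:nested}\\
(\Delta_{J'}\otimes1)\Delta_J&=(1\otimes\tau)(\Delta_J\otimes1)\Delta_{J'} &&\text{for } J'\cap J=\emptyset.\label{eq:disjoint}
\end{align}
Here $\tau$ is the symmetry. The cooperad $\Comc$ has $\Comc(I)=\ZZ$ and $\Delta_J1=1\otimes1$. Its operadic suspension is $\LieK$, so $\LieK(n)$ is the sign representation in degree $n-1$. The operadic suspension of any $\cC$ is the arity-wise product $\LieK\otimes\cC$.

We use that $\Lie$ is Koszul over $\ZZ$ \cite{Fre}. That is, the groups $\Lie(n)$ are free, the maps $\Omega\LieK\to\Lie$ and $\LieK\to\mathrm B\Lie$ are quasi-isomorphisms, and $\LieK\circ_\kappa\Lie$ is acyclic in arities $n\geq2$.

\subsection{Homotopy algebras and weak morphisms}
Let $L$ and $L'$ be complexes, and put $\End^L_{L'}(r)=\hom(L^{\otimes r},L')$. Let $\lambda\colon\cC\to\End_L$ and $\lambda'\colon\cC\to\End_{L'}$ be equivariant maps of degree $-1$ that vanish in arity $1$. Let $f\colon\cC\to\End^L_{L'}$ be equivariant of degree $0$, with arity $1$ component $f_1$. Put
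\[
R(\lambda)=\partial\lambda+\lambda\star\lambda,\qquad E(f)=\partial f-f*\lambda+\lambda'\circledast f .
\]
The products $\star$ and $*$ are formed with the partial decompositions of $\cC$, and $\circledast$ with the full one. An $\Omega\cC$-algebra is a solution of $R(\lambda)=0$, and a \emph{weak morphism} is a solution of $E(f)=0$. A weak morphism is invertible if $f_1$ is.

\begin{lm}\label{lm:bianchi}
Let $r\geq2$, and suppose that $R(\lambda)$, $R(\lambda')$ and $E(f)$ vanish in arities less than $r$. Then in arity $r$,
\[
\partial R(\lambda)=0,\qquad \partial E(f)=R(\lambda')\circ f_1^{\otimes r}-f_1\circ R(\lambda).
\]
\end{lm}

\begin{proof}
On the cofree coalgebras $\cC\circ L$ and $\cC\circ L'$, let $D$ and $D'$ be the coderivations given by $\lambda$, $\lambda'$ and the internal differentials. Let $F$ be the coalgebra map given by $f$. Then $R(\lambda)$ and $E(f)$ are the projections to the cogenerators of $D^2$ and of $G=D'F-FD$. Project the identities $[D,D^2]=0$ and $D'G+GD=D'^2F-FD^2$ in weight $r$.
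\end{proof}

\section{A complete $\Sy$-free resolution of $\LieK$}\label{S:res}

To keep suspension signs out of the construction, we first resolve $\Comc$ by a cooperad $\cZ$. Section \ref{S:cx} defines the complexes $\cZ(I)$, and Section \ref{S:coop} their decomposition maps. The main theorem is deduced in Section \ref{S:main}, and generators are counted in Section \ref{S:size}.

\subsection{The resolution as a dg $\Sy$-module}\label{S:cx}

\begin{df}
A \emph{bar word} on a finite set $I$ is a sequence $c=[u^1|\cdots|u^r]$ of nonempty words in $I$, called \emph{blocks}, such that each element of $I$ occurs in exactly one block, possibly several times. An occurrence of a letter is a \emph{position}. The \emph{degree} of $c$ is the number of positions minus the number of blocks. We call $c$ \emph{degenerate} if two adjacent positions of a block carry the same letter.

Let $\widetilde\cZ(I)$ be the free abelian group on the bar words on $I$, and let $\cZ(I)$ be its quotient by the degenerate ones.
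\end{df}

The group $\Sy_n$ permutes the bar words on $\{1,\dots,n\}$ freely. Bar words on disjoint sets can be concatenated, with the empty bar word as unit. For a block $u$ and a set $S$, let $u_S$ be the subword formed by the letters in $S$.

Signs are handled as follows. Attach an odd symbol to each block, and an odd symbol $e_p$ to each position $p$. An \emph{orientation} $\omega$ is an exterior product of all these symbols, and reversing it multiplies the bar word by $-1$. The default is the reading order, with the symbol of a block preceding those of its positions. Concatenations and tensor products are oriented by the product of the orientations. The number of symbols has the parity of the degree, so this implements the Koszul rule.

The differential $\partial c$ is the sum of all terms of the following two kinds.
\begin{itemize}
\item \emph{Erasures.} Delete a position $p$ whose letter also occurs elsewhere. The new orientation is the left derivative $\partial\omega/\partial e_p$.
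\item \emph{Splittings.} Replace a block $u$ with letter set $B$ by $u_S|u_{B\setminus S}$, where $\emptyset\neq S\subsetneq B$. The right block keeps the symbol of $u$, and the left block receives a new symbol $b$. The new orientation is $b\,\omega$.
\end{itemize}
Thus $\partial$ is a derivation for concatenation. In $\cZ$ we have, for example,
\[
\partial[xy]=[y|x]-[x|y],\qquad \partial[xyx]=-[xy]-[yx].
\]
The bar words of degree $0$ are the linear orders $[x_1|\cdots|x_n]$. Let $\varepsilon$ send each of them to $1$.

\begin{lm}\label{lm:acyclic}
The map $\partial$ is a differential on $\widetilde\cZ(I)$ and on $\cZ(I)$, and $\varepsilon\colon\cZ(I)\to\ZZ$ is a quasi-isomorphism for $I\neq\emptyset$.
\end{lm}

\begin{proof}
Two erasures anticommute. So do an erasure and a splitting, and two splittings of different blocks. The two ways of splitting one block into three give orientations that differ by exchanging the symbols of the first two blocks. Hence $\partial^2=0$. If a bar word contains $xx$, the erasures of these two positions cancel, and all other terms are degenerate. So $\partial$ descends to $\cZ(I)$.

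For a finite set $B$, let $A(B)$ be the free associative algebra on odd generators $x\in B$, modulo the relations $x^2=0$, with $\partial x=1$. It maps onto the exterior algebra $\Lambda(B)$ with the same differential. This map is a quasi-isomorphism. Indeed, both sides are $\ZZ$ if $B$ is empty, and otherwise multiplication by a letter contracts both.

Filter both sides by the number of distinct letters. The graded pieces of $A(B)$ are sums of the complexes $Y(B')$, for $B'\subset B$, spanned by the nondegenerate words with letter set exactly $B'$. The differential of $Y(B')$ is the sum of the erasures. By induction on $|B|$, the map $Y(B)\to\Lambda^{|B|}(B)$ is a quasi-isomorphism.

Let $\mathcal P(I)$ be the quotient of $\cZ(I)$ in which the words in each block are read in the exterior algebra. It has the ordered partitions of $I$ as a basis, and the splittings as differential. It is the cellular chain complex of the permutohedron, so $\varepsilon\colon\mathcal P(I)\to\ZZ$ is a quasi-isomorphism. Filter $\cZ(I)\to\mathcal P(I)$ by the number of blocks. Up to shifts, the graded pieces are sums of tensor products of the maps $Y(B)\to\Lambda^{|B|}(B)$. These are quasi-isomorphisms of bounded below free complexes, and the claim follows.
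\end{proof}

\subsection{The resolution as a dg cooperad}\label{S:coop}

We begin with a single block.

\begin{df}
Let $J$ be a nonempty set of letters of a block $u$. A \emph{$J$-cut} of $u$ is a sequence $(J_1,q_1),\dots,(J_k,q_k)$, where $J=J_1\sqcup\dots\sqcup J_k$ and $q_1<\dots<q_k$ are positions, such that for each $s$:
\begin{itemize}
\item the letter at $q_s$ belongs to $J_s$;
\item every letter of $J_s$ occurs at some position $\geq q_s$.
\end{itemize}
The \emph{outer word} $u^{\mathrm{out}}$ is obtained from $u$ as follows: for each $s$, the letters of $J_s$ at positions $\leq q_s$ are replaced by $*$, and those at positions $>q_s$ are deleted. The \emph{inner word} $v^s$ consists of the letters of $J_s$ at positions $\geq q_s$. We set
\[
\Delta_J[u]=\sum_{J\text{-cuts}}[u^{\mathrm{out}}]\otimes[v^1|\cdots|v^k].
\]
\end{df}

The terms are oriented as follows. The outer block keeps the symbol of $u$, and every position keeps its symbol. The position $q_s$ is used twice, and it keeps its symbol in the outer word. The block $v^s$ and its first position receive new symbols $b_s$ and $f_s$. The orientation is $\omega\prod_s(b_sf_s)$. The pairs $b_sf_s$ are even, so their order is irrelevant. For example, in $\cZ$,
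\[
\Delta_{\{x,z\}}[xyz]=[{*}y]\otimes[xz]+[{*}y{*}]\otimes[x|z].
\]
If $J$ meets the letter set $B$ of $u$ but is not contained in it, $\Delta_J[u]$ means $\Delta_{J\cap B}[u]$.

Now consider several blocks. Let $\rho_J$ be the multiplicative map with
\[
\rho_J[u]=\begin{cases}[u]\otimes1&\text{if no letter of $u$ is in $J$},\\ 1\otimes[u]&\text{if all letters of $u$ are in $J$},\\ 0&\text{otherwise.}\end{cases}
\]
Write a bar word as $c=a\cdot[u]\cdot a'$, where $u$ is the \emph{last} block meeting $J$, and define
\begin{equation}\label{eq:Delta}
\Delta_Jc=\rho_J(a)\cdot\Delta_J[u]\cdot(a'\otimes1).
\end{equation}
Since $\rho_J$ is multiplicative, \eqref{eq:Delta} remains true when $[u]$ is replaced by any bar word meeting $J$, provided that $a'$ does not meet $J$.

\begin{lm}\label{lm:chain}
The map $\Delta_J\colon\widetilde\cZ(I)\to\widetilde\cZ(I/J)\otimes\widetilde\cZ(J)$ is a chain map.
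\end{lm}

\begin{proof}
The map $\rho_J$ commutes with $\partial$. It suffices to check this on one block, and the only case in question is a block with letters both in and outside $J$. Then just two splittings survive $\rho_J$. They give the same tensor with the two block symbols exchanged, so they cancel. By \eqref{eq:Delta}, we are therefore reduced to $c=[u]$, with letter set $I$ and orientation $\omega$.

\emph{Terms that match directly.} Erasing a position $p$ and then cutting is the same as making a cut with $p\notin\{q_1,\dots,q_k\}$ and then erasing $p$ in the word where it lands. The two orders are permitted under the same conditions. Next, consider a splitting $u_S|u_{I\setminus S}$ with $J\subset S$ or $J\cap S=\emptyset$, followed by a cut. This is the same as a cut followed by a splitting of the outer block. In both comparisons the orientations agree, because the pairs $b_sf_s$ are even.

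The remaining terms of $\Delta_J\partial[u]$ come from splittings in which both blocks meet $J$. By \eqref{eq:Delta}, they vanish except in the following case:
\begin{itemize}
\item[(0)] the splitting $u_G|u_{I\setminus G}$ with $\emptyset\neq G\subsetneq J$, followed by a $(J\setminus G)$-cut.
\end{itemize}
The remaining terms of $\partial\Delta_J[u]$ consist of a cut followed by
\begin{itemize}
\item[(1)] the erasure of the $*$ at a position $q_s$,
\item[(2)] the erasure of the first letter of an inner word, or
\item[(3)] the splitting of an inner word.
\end{itemize}

\emph{Grouping the remaining terms.} In each of these terms there is exactly one inner block which shares no position with the outer word. We group the terms by the following data:
\begin{itemize}
\item the letter set $G\subset J$ of this block;
\item its first position $p^+$, which carries a letter of $G$ and is such that all letters of $G$ occur at positions $\geq p^+$;
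\item a $(J\setminus G)$-cut $(J_s,q_s)_{1\leq s\leq k}$, with $k=0$ if $G=J$.
\end{itemize}
Let $p^-$ be the last position before $p^+$ with a letter of $G$, and put $p^-=-\infty$ if there is none. The case where $k=0$ and $p^-=-\infty$ does not occur, since the outer word must contain $*$. Fix any other such data.

Let $w$ be the word formed by the letters of $G$ at positions $\geq p^+$. For $0\leq j\leq k$, put
\[
T_j=[u']\otimes[v^1|\cdots|v^j|w|v^{j+1}|\cdots|v^k].
\]
Here $u'$ is the outer word of the cut, in which also the letters of $G$ before $p^+$ are replaced by $*$ and the other letters of $G$ are deleted. Orient $T_j$ by $b\,\omega\,\Pi$, where $b$ is the symbol of $w$ and $\Pi=\prod_s(b_sf_s)$. Let $i_\pm$ be the number of indices $s$ with $q_s<p^\pm$. The contributions are the following.

Type (1) arises by adjoining $(G,p^+)$ to the cut, with new symbols $b$ and $f$, and erasing the $*$ at $p^+$. The orientation is $bf\,(\partial\omega/\partial e_{p^+})\,\Pi$, and $f$ now plays the role of $e_{p^+}$. The contribution is $T_{i_+}$.

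Type (2) arises only if $p^-\neq-\infty$, by adjoining $(G,p^-)$ to the cut and erasing the first letter of its inner word. Since $\partial(bf\,\omega\,\Pi)/\partial f=-b\,\omega\,\Pi$, the contribution is $-T_{i_-}$.

Type (3) arises from the cut in which $J_j$ is replaced by $J_j\cup G$, for any $j$ with $p^-<q_j<p^+$. This condition means $i_-<j\leq i_+$. Splitting $w$ off to the left gives $T_{j-1}$. Splitting it off to the right exchanges two block symbols and gives $-T_j$. The sum over $j$ telescopes to $T_{i_-}-T_{i_+}$.

Type (0) arises only if $p^-=-\infty$, and it contributes $T_0$.

If $p^-\neq-\infty$, types (1)--(3) therefore add up to $0$, and there is no term of type (0). If $p^-=-\infty$, then $i_-=0$, and they add up to $T_0$, the term of type (0).
\end{proof}

\begin{lm}\label{lm:coass}
The maps $\Delta_J$ descend to $\cZ$ and make it a dg cooperad. The augmentation $\varepsilon\colon\cZ\to\Comc$ is a morphism of dg cooperads.
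\end{lm}

\begin{proof}
Suppose that adjacent positions $p$ and $p+1$ of a block carry the same letter $x$. If this block is not the one that is cut, or if $x\notin J$, the repetition survives in one factor. Otherwise $x\in J_s$ for some $s$. Then $v^s$ is degenerate if $q_s\leq p$, and the outer word is degenerate if $q_s>p$. So $\Delta_J$ descends to $\cZ$.

The only nondegenerate bar word on one letter is $[*]$. If $J=\{x\}$, the only surviving cut is at the last occurrence of $x$. If $J=I$, it is the cut with $k=1$ at the first position of the last block. This gives the counit axioms.

We prove coassociativity in $\widetilde\cZ$. If $J$ and $J'$ are disjoint, their cuts concern disjoint sets of positions. Moreover, applying $\Delta_J$ does not affect whether a block meets $J'$ or is contained in $J'$, and conversely. So both sides of \eqref{eq:disjoint} are the same sum over pairs of cuts, with the same orientations.

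Let $J'\subset J$, and first let $c=[u]$. A term on the left of \eqref{eq:nested} is given by two cuts. The first is a $J$-cut $(J_s,q_s)$ such that, if $J_t$ is the last part meeting $J'$, each earlier part is contained in $J'$ or disjoint from it. The second is a $(J'\cap J_t)$-cut $(J'_r,q'_r)$ of $v^t$, so that $q'_r\geq q_t$. To these we associate
\begin{itemize}
\item the $J'$-cut of $u$ formed by the pairs $(J_s,q_s)$ with $s<t$ and $J_s\subset J'$, followed by the pairs $(J'_r,q'_r)$;
\item the $(J/J')$-cut of its outer word formed by the pairs $(J_s,q_s)$ with $J_s\cap J'=\emptyset$ and by the pair $((J_t\setminus J')\cup\{*\},q_t)$.
\end{itemize}
These define a term on the right of \eqref{eq:nested}.

Conversely, take a $J'$-cut $(K_r,p_r)$ and a $(J/J')$-cut of its outer word. Let $(N,q)$ be the pair of the latter with $*\in N$. At least one $p_r$ is $\geq q$. Form a $J$-cut from the pairs other than $(N,q)$, the pairs $(K_r,p_r)$ with $p_r<q$, and the pair
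\[
\Big((N\setminus\{*\})\cup\bigcup_{p_r\geq q}K_r,\ q\Big).
\]
The pairs $(K_r,p_r)$ with $p_r\geq q$ form a cut of the inner word of this last pair.

The two constructions are mutually inverse, and corresponding terms consist of the same three bar words. The orientations agree too. On both sides, the symbol of a position of $u$ stays in the leftmost tensor factor that uses the position, and each block of the second and third factors contributes one new even pair.

For a general $c$, let $u$ be the last block meeting $J$, and $u'$ the last block meeting $J'$. Both sides of \eqref{eq:nested} distribute the other blocks among the three factors, according as they lie in $I\setminus J$, $J\setminus J'$ or $J'$. In the same way, both vanish if a block before $u$, other than $u'$, lies in none of these sets, and both leave the blocks after $u$ in the first factor. If $u'=u$, we conclude by the case of one block. If $u'\neq u$, both sides vanish unless the letters of $u'$ lie in $J$. In that case both put $\Delta_{J'}[u']$ in the last two factors and $\Delta_J[u]$ in the first two. This proves \eqref{eq:nested}.

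Finally, $\Delta_J$ sends a linear order on $I$ to a single tensor with coefficient $1$. Its factors are the order on $I/J$ in which $*$ takes the place of the last element of $J$, and the induced order on $J$. Hence $\varepsilon$ is a morphism of cooperads.
\end{proof}

\subsection{The cobar construction and the twisted composite product}\label{S:main}
Put $\LieD=\LieK\otimes\cZ$ and $\psi=1\otimes\varepsilon$. A bar word of degree $d$ on $n$ letters gives an element of $\LieD(n)$ of degree $n-1+d$.

\begin{thm}\label{thm:main}
The dg cooperad $\LieD$ is $\Sy$-free, and $\psi\colon\LieD\to\LieK$ is a quasi-isomorphism of dg cooperads. The part of $\LieD$ of degree at most $4$ is isomorphic, over $\LieK$, to Dehling's $\LieD_3$. Over every commutative ring, $\EL=\Omega\LieD\to\Lie$ is a cofibrant resolution, and $\LieD\circ_{\kappa\psi}\Lie$ is acyclic in all arities $n\geq2$.
\end{thm}

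\begin{proof}
The first sentence follows from Lemmas \ref{lm:acyclic}, \ref{lm:chain} and \ref{lm:coass}. The second is a finite comparison, carried out in Appendix \ref{A:comp}.

In each arity, filter $\Omega\psi$ by the number of vertices, and filter $\psi\circ1\colon\LieD\circ_{\kappa\psi}\Lie\to\LieK\circ_\kappa\Lie$ by the arity of the root. Both filtrations are finite. Trees with labelled leaves have no automorphisms, so the graded pieces are sums of tensor products of maps $\psi(r)$ and identity maps of free abelian groups. Each $\psi(r)$ is a homotopy equivalence over $\ZZ$. Hence both maps are quasi-isomorphisms, and we conclude over $\ZZ$ because $\Lie$ is Koszul. All complexes involved are bounded below and free over $\ZZ$, so the conclusions survive extension of scalars.

The operad $\EL$ is free on an $\Sy$-free module in nonnegative degrees. The differential of a generator involves only generators of lower arity, or of the same arity and lower degree. So $\EL$ is built by attaching cells, and it is cofibrant.
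\end{proof}

\subsection{The number of generators}\label{S:size}
In arity $n$ and degree $d$, the surjections cooperad of \cite{BCN} has as a basis the nondegenerate words of length $n+d$ with letter set $\{1,\dots,n\}$. Let $s_{n,d}$ be the number of its free $\ZZ[\Sy_n]$-generators, and let $z_{n,d}$ be that of $\cZ(n)_d$.

\begin{pp}\label{pp:size}
We have
\[
\sum_d s_{n,d}t^d=\prod_{j=1}^{n-1}\frac1{1-jt},\qquad
\sum_d z_{n,d}t^d=\sum_{m_1+\dots+m_r=n}\ \prod_{i=1}^r\prod_{j=1}^{m_i-1}\frac t{1-jt},
\]
where the sum is over compositions of $n$. For all $n\geq3$ and $d\geq1$, we have $z_{n,d}<s_{n,d}$.
\end{pp}

\begin{proof}
Number the letters of a word by first appearance. When $j+1$ letters have appeared, a position that introduces no new letter can be filled in $j$ ways. This gives both formulas.

Expand the first product as $\sum_A\prod_{j\in A}jt/(1-jt)$, over the subsets $A\subset\{1,\dots,n-1\}$. Such subsets correspond to compositions, by taking $A$ to be the complement of the set of partial sums. In the second formula, each $j\in A$ then contributes $t/(1-j't)$ for some $j'\leq j$. This gives the weak inequality, and the term $A=\{2\}$ makes it strict.
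\end{proof}

For $d=0,\dots,4$ the numbers are as follows.
\[
\begin{array}{c|c|c}
n& z_{n,d}& s_{n,d}\\ \hline
3&1,\ 2,\ 3,\ 5,\ 9&1,\ 3,\ 7,\ 15,\ 31\\
4&1,\ 3,\ 6,\ 12,\ 26&1,\ 6,\ 25,\ 90,\ 301
\end{array}
\]

\section{Resolutions of polynomial growth}\label{S:small}

We now replace the high degrees of $\cZ(n)$ by small resolutions of the trivial $\Sy_n$-module. Section \ref{S:poly} does this within dg cooperads, and Section \ref{S:opt} within quasi-free operads. We use two published results, for $n\geq2$.
\begin{itemize}
\item[(a)] The module $\ZZ$ has a free $\ZZ[\Sy_n]$-resolution with $\binom{d+n-2}{d}$ generators in degree $d$. This is the type $A$ case of the resolution of De Concini and Salvetti \cite{DCS}.
\item[(b)] Let $G$ be a finite group whose elementary abelian subgroups have maximal rank $m\geq1$. Then $\ZZ$ has a resolution by finitely generated projective $\ZZ[G]$-modules, of rank $O(d^{m-1})$ in degree $d$. This is due to Benson and Carlson \cite{BC}. For $G=\Sy_n$ we have $m=\lfloor n/2\rfloor$.
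\end{itemize}

Fix $k\geq1$. Let $N$ be the group of cycles in $\cZ(n)_k$, and let $R$ be one of these resolutions. Define a resolution $W=W(n)$ of $\ZZ$ by
\begin{equation}\label{eq:W}
W_d=\cZ(n)_d\quad(d\leq k),\qquad W_{k+1+d}=N\otimes R_d\quad(d\geq0).
\end{equation}
Since $N$ is free over $\ZZ$, the modules $N\otimes R_d$, with the diagonal action, are free in case (a) and projective in case (b). The ranks of $W$ have the same order of growth as those of $R$.

Above degree $k$, both $W$ and $\cZ(n)$ are projective resolutions of $N$. Hence there are equivariant homotopy equivalences $f\colon\cZ(n)\to W$ and $g\colon W\to\cZ(n)$, and an equivariant homotopy $h$ with $1-gf=\partial h+h\partial$. In degrees at most $k$ we may take $f=g=1$ and $h=0$.

\subsection{A cooperad of polynomial growth}\label{S:poly}

\begin{thm}\label{thm:poly}
For each $k\geq1$, the map $\psi$ factors through an $\Sy$-free resolution $\cC\to\LieK$ of dg cooperads such that $\LieD(n)\to\cC(n)$ is bijective in degrees at most $n-1+k$, and $\rk\cC(n)_d=O(d^{\,n-2})$ for every $n\geq2$.
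\end{thm}

\begin{proof}
We work before suspension. By induction on the arity, we construct a cooperad $\cC$ and a quasi-isomorphism of dg cooperads $\phi\colon\cZ\to\cC$ which is the identity in degrees at most $k$. For $n\leq2$, take $\cC(n)=\cZ(n)$. Let $n\geq3$ and $I=\{1,\dots,n\}$, and let $M$ be the image of
\[
\theta=\big((\phi\otimes\phi)\Delta_J\big)_J\colon\ \cZ(n)\longrightarrow\bigoplus_{2\leq|J|\leq n-1}\cC(I/J)\otimes\cC(J).
\]
By induction,
\[
\rk M_d\leq\sum_J\sum_{a+b=d}O\big((a+1)^{n-|J|-1}(b+1)^{|J|-2}\big)=O(d^{\,n-2}).
\]
In arity $n$, the axioms \eqref{eq:nested} and \eqref{eq:disjoint} are linear conditions on the family $(\Delta_Jx)_J$, expressed through the decompositions of lower arity. Every element of $M$ satisfies them, because $\cZ$ is a cooperad and $\phi$ is a morphism in lower arities. So any factorization of $\theta$ into equivariant chain maps $\cZ(n)\to\cC(n)\to M$ extends both the cooperad structure and the morphism $\phi$.

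Take $W$ as in \eqref{eq:W}, using (a). For $d\geq k+2$, choose a surjection $\pi\colon P_d\to M_d$ from a free $\ZZ[\Sy_n]$-module on $\rk M_d$ generators. Lift $\theta h$ to equivariant maps $H\colon\cZ(n)_{d-1}\to P_d$. For $d\leq k+1$, put $P_d=0$. Define
\[
\cC(n)_d=W_d\oplus P_d\oplus P_{d+1},\qquad\partial(w,x,y)=(\partial w,0,x),
\]
together with the maps
\[
\phi(z)=(fz,H\partial z,Hz),\qquad (w,x,y)\longmapsto\theta gw+\pi x+\partial\pi y .
\]
Both are chain maps, and their composite is $\theta(gf+h\partial+\partial h)=\theta$. The complex $\cC(n)$ is the sum of $W$ and a contractible complex, so $\phi$ is a quasi-isomorphism. It is the identity in degrees at most $k$, and $\rk\cC(n)_d=O(d^{\,n-2})$.

Since $\cC$ and $\cZ$ agree in degrees $0$ and $1$, the augmentation $\varepsilon$ defines a quasi-isomorphism of dg cooperads $\cC\to\Comc$. Now tensor with $\LieK$.
\end{proof}

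The proof of Theorem \ref{thm:main} shows that $\Omega\cC$ is again a cofibrant resolution of $\Lie$. For $k\geq3$, the cooperad $\cC$ extends $\LieD_3$.

\subsection{The optimal growth}\label{S:opt}
By a \emph{quasi-free cofibrant resolution} we mean a quasi-isomorphism $Q\to\Lie$ of dg operads such that $Q$ is free, as a graded operad, on projective $\ZZ[\Sy_n]$-modules $X(n)_d$ with $n\geq2$ and $d\geq0$. The existence part below combines (b) with a standard transfer argument. See \cite{GJ,Mar} for operads generated by cells counted as in (a).

\begin{thm}\label{thm:opt}
For each $k\geq1$ there is a quasi-free cofibrant resolution of $\Lie$ which agrees with $\EL$ in degrees at most $k$ and has $\rk X(n)_d=O(d^{\lfloor n/2\rfloor-1})$ for every $n\geq2$. Every quasi-free cofibrant resolution of $\Lie$ satisfies
\[
\rk X(n)_{n-2+d}\geq\binom{d+\lfloor n/2\rfloor-1}{d}.
\]
\end{thm}

\begin{proof}
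Take $W(n)$ as in \eqref{eq:W}, using (b), and put $X(n)=s^{-1}\LieK(n)\otimes W(n)$. The map $g$ induces a homotopy equivalence from $X(n)$ to the complex $s^{-1}\LieD(n)$ of generators of $\EL$. We construct, by induction on the arity, a differential on the free operad $Q$ on $X$ and a morphism $\gamma\colon Q\to\EL$. Their linear parts will be the differential of $X$ and the map $g$, and $\gamma$ will be the identity in degrees at most $k$.

Let $A'\subset Q(n)$ and $A\subset\EL(n)$ be the decomposable parts. The map $\gamma\colon A'\to A$ is already defined, and filtering by the number of vertices shows that it is a quasi-isomorphism. Let $\delta\colon s^{-1}\LieD(n)\to A$ be the quadratic part of the cobar differential. We need equivariant maps $\delta'\colon X(n)\to A'$ of degree $-1$ and $t\colon X(n)\to A$ of degree $0$ such that
\[
\big(\partial\delta'x,\ \gamma\delta'x-\partial tx\big)=\big(-\delta'\partial x,\ \delta gx-t\partial x\big).
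\]
In degrees at most $k$, take $\delta'=\delta$ and $t=0$. The left side is the boundary of $(\delta'x,tx)$ in the cone of $\gamma\colon A'\to A$. If the equation holds in lower degrees, the right side is a cycle in this cone. The cone is acyclic and $X(n)$ is projective, so the equation can be solved degree by degree. Give $x$ the differential $\partial x+\delta'x$, and put $\gamma x=gx+tx$. By the five lemma, $\gamma$ is a quasi-isomorphism in arity $n$. This proves the existence statement.

Now let $Q$ be any quasi-free cofibrant resolution, and give $X$ the linear part of its differential. The projection $\mathrm BQ(n)\to sX(n)$ is a quasi-isomorphism for $n\geq2$. Indeed, filtering by the number of generators reduces this to the bar homology of a free operad. Also $\mathrm BQ\simeq\mathrm B\Lie\simeq\LieK$. Thus $X(n)$ is a bounded below complex of projectives whose only homology is the sign representation in degree $n-2$.

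Let $G\cong(\ZZ/2)^m$ be the subgroup generated by $m=\lfloor n/2\rfloor$ disjoint transpositions. Then
\[
H_{n-2+d}\big(X(n)\otimes_{\ZZ[G]}\mathbb F_2\big)\cong H_d(G;\mathbb F_2),
\]
and this space has dimension $\binom{d+m-1}{d}$.
\end{proof}

\section{The category of weak Lie $n$-algebras}\label{S:alg}

With a complete resolution at hand, the definitions and the transfer theorem follow the usual operadic pattern. From now on, $n$ counts the terms of a complex and $r$ denotes the arity.

\subsection{Objects and morphisms}

\begin{df}
A \emph{weak Lie $n$-algebra} is a complex $L=(L_0\leftarrow\dots\leftarrow L_{n-1})$ of $\KK$-modules with a twisting morphism $\lambda\colon\LieD\to\End_L$. Its morphisms are the weak morphisms of $\EL$-algebras.
\end{df}

On $V=sL$, such a structure is a twisting morphism $m\colon\cZ\to\End_V$. It consists of operations $m_c$ of degree $|c|-1$, one for each nondegenerate bar word $c$ on at least two letters. They depend equivariantly on $c$ and satisfy
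\[
\partial(m_c)+m_{\partial c}+\sum_{2\leq|J|<r}\ \sum_{\Delta_Jc=\sum c'\otimes c''}(-1)^{|c'|}\,m_{c'}\circ_*m_{c''}=0,
\]
where $r$ is the arity of $c$.

On $L$, the operation indexed by $c$ has degree $r+|c|-2$. So only words with $r+|c|\leq n+1$ give operations, and only words with $r+|c|\leq n+2$ give equations. For $n\leq3$ these words lie in $\LieD_3$, as do the words that govern morphisms. By Theorem \ref{thm:main}, we recover Dehling's category for $n=3$, and hence Roytenberg's for $n=2$. Composing with $\psi$ makes every $n$-term $L_\infty$-algebra a weak Lie $n$-algebra.

\subsection{Homotopy transfer}

\begin{pp}\label{pp:htt}
Let $(L,\lambda)$ be a weak Lie $n$-algebra, and let $i\colon L'\to L$ be a chain homotopy equivalence from an $n$-term complex. Then $L'$ has a weak Lie $n$-algebra structure $\lambda'$ for which $i$ extends to a weak morphism $f$.
\end{pp}

\begin{proof}
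Suppose that $\lambda'$ and $f$ solve their equations in arities less than $r$, and set their arity $r$ components to zero for the moment. By Lemma \ref{lm:bianchi}, the pair $(R(\lambda'),E(f))$ in arity $r$ is a cycle in the cone of
\[
i_*\colon\hom_{\Sy_r}\big(\LieD(r),\End_{L'}(r)\big)\to\hom_{\Sy_r}\big(\LieD(r),\End^{L'}_L(r)\big).
\]
Choosing components $\lambda'_r$ and $f_r$ changes this cycle by $(\partial\lambda'_r,\ \partial f_r-i\lambda'_r)$, which is an arbitrary boundary. The cone is contractible, so the cycle can be made zero.
\end{proof}

\section{Skew-symmetrization}\label{S:skew}

Dehling associates an $L_\infty$-algebra with each weak Lie 3-algebra when $6$ is invertible. The following statement covers all $n$, and it also identifies the result with the original algebra.

\begin{pp}
Suppose that $(n+1)!$ is invertible in $\KK$, and let $(L,\lambda)$ be a weak Lie $n$-algebra. There are an $L_\infty$-structure $\bar\lambda$ on $L$ and an isomorphism of weak Lie $n$-algebras $f\colon(L,\bar\lambda\psi)\to(L,\lambda)$ with $f_1=\mathrm{id}$.
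\end{pp}

\begin{proof}
Argue as for Proposition \ref{pp:htt}, now using the cone of
\[
\psi^*\colon\hom_{\Sy_r}\big(\LieK(r),\End_L(r)\big)\to\hom_{\Sy_r}\big(\LieD(r),\End_L(r)\big).
\]
For $r\leq n+1$, the sign representation is projective over $\KK[\Sy_r]$. So $\psi(r)$ is an equivariant homotopy equivalence, and the cone is contractible. For $r>n+1$, the components $\bar\lambda_r$ and $f_r$ vanish for degree reasons, and so does $E(f)$ in arity $r$. Lemma \ref{lm:bianchi} then gives $R(\bar\lambda)\psi=0$ in arity $r$. Since $\psi$ is surjective, $R(\bar\lambda)=0$.
\end{proof}

\section{Application to $n$-plectic manifolds}\label{S:appl}

We first write Rogers' two structures \cite{Rog} in the language of bar words, and then give an explicit isomorphism between them.

Let $\omega$ be a closed nondegenerate $(n+1)$-form on a manifold $M$. An $(n-1)$-form $\alpha$ is \emph{Hamiltonian} if $d\alpha=-\iota(v_\alpha)\omega$ for some vector field $v_\alpha$. Place $p$-forms in degree $n-p$. The shifted complex $V=sL$ has the Hamiltonian forms as $V_1$, and $V_j=\Omega^{n-j}(M)$ for $2\leq j\leq n$. Its differential $\delta$ is $d$ on $V_{\geq2}$ and zero on $V_1$. Put $\iota_x=\iota(v_x)$ for $x\in V_1$ and $\iota_x=0$ for $x\in V_{\geq2}$, and let $\cL_x=[d,\iota_x]$.

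To suppress Koszul signs, we extend scalars to a Grassmann algebra and evaluate multilinear maps on even elements $x_i$. This determines the maps. The operators $\iota_i=\iota_{x_i}$ are then even and commute with each other. Write $\cL_i=\cL_{x_i}$ and $\iota_S=\prod_{i\in S}\iota_i$. The Cartan calculus gives
\[
\delta x_i=dx_i-\iota_i\omega,\qquad\iota_{\delta x_i}=0,\qquad\cL_i\omega=0,\qquad\theta_{ij}:=[\cL_i,\iota_j]=-\iota_{\iota_i\iota_j\omega}.
\]
The $\theta_{ij}$ are symmetric in $i,j$ and commute with all contractions. Consequently
\begin{equation}\label{eq:cartan}
[d,\iota_S]=\sum_{i\in S}\cL_i\,\iota_{S\setminus i}-\sum_{\{i,j\}\subset S}\theta_{ij}\,\iota_{S\setminus\{i,j\}} .
\end{equation}

Let $I=\{1,\dots,r\}$. In these conventions, Rogers' algebra $L_\infty(M,\omega)$ has the brackets
\[
m_r(x_1,\dots,x_r)=-\iota_I\omega\qquad(r\geq2).
\]
Its Jacobi identities amount to $d\iota_I\omega=\sum\theta_{ij}\iota_{I\setminus\{i,j\}}\omega$, which follows from \eqref{eq:cartan}. We write $m$ for the resulting twisting morphism on $\cZ$.

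Rogers' Leibniz bracket and its alternator are
\[
m'_{[1|2]}(x_1,x_2)=\cL_1x_2,\qquad m'_{[12]}(x_1,x_2)=\iota_1x_2-\iota_2x_1 .
\]
On Hamiltonian forms, which are odd, the alternator is $\iota(v_\alpha)\beta+\iota(v_\beta)\alpha$. Let $m'$ vanish on all other orbits of bar words, and write $\mathrm{Leib}(M,\omega)=(V,m')$.

\begin{thm}
For every $n\geq1$, $\mathrm{Leib}(M,\omega)$ is a weak Lie $n$-algebra. An isomorphism $f\colon L_\infty(M,\omega)\to\mathrm{Leib}(M,\omega)$ is given by
\[
f_{[1|\cdots|r]}(x_1,\dots,x_r)=(-1)^{r-1}\iota_1\cdots\iota_{r-1}x_r,
\]
and by $f_c=0$ for bar words $c$ of positive degree.
\end{thm}

\begin{proof}
We show that $E(f)=0$. Since $f_1=\mathrm{id}$ and $R(m)=0$, Lemma \ref{lm:bianchi} then gives $R(m')=0$ by induction on the arity. We use throughout that $f$ in arities $\geq2$, and $m$ in arities $\geq3$, take values in $V_{\geq2}$, where $x\mapsto\iota_x$ vanishes.

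\emph{Degree $0$.} Let $c=[1|\cdots|r]$ with $r\geq2$, and put $K=I\setminus\{r\}$. After multiplication by $(-1)^{r-1}$, the three terms of $E(f)(c)$ are
\begin{align*}
\partial f&:\quad[d,\iota_K]x_r+\iota_I\omega,\\
m'\circledast f&:\quad-\sum_{i\in K}\cL_i\,\iota_{K\setminus i}\,x_r,\\
-f*m&:\quad\sum_{\{i,j\}\subset K}\theta_{ij}\,\iota_{K\setminus\{i,j\}}\,x_r+\sum_{J\ni r,\ |J|\geq2}(-1)^{|J|-1}\iota_I\omega .
\end{align*}
The last sum equals $-\iota_I\omega$. So the total vanishes by \eqref{eq:cartan}.

\emph{Degree $1$.} Now $c$ has one block with two letters, and $E(f)(c)=-f(\partial c)+(m'\circledast f)(c)$. The second term involves only decompositions with outer word $[{*_1}{*_2}]$ and inner words of degree $0$. Suppose that the two-letter block is not the last block. Then there are no such decompositions, by \eqref{eq:Delta}, and $f(\partial c)=0$ because the $\iota_i$ commute.

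Otherwise we may take $c=[1|\cdots|r-2|ab]$, with $a=r-1$ and $b=r$. Put $K=\{1,\dots,r-2\}$. Then
\[
-f(\partial c)=(-1)^{r-1}\iota_K(\iota_ax_b-\iota_bx_a).
\]
The decompositions in question distribute $K$ between the inner words ending in $a$ and in $b$. In each of the two summands of the alternator, the argument of $\iota$ must have arity $1$. Hence
\[
(m'\circledast f)(c)=(-1)^{r-2}\iota_K(\iota_ax_b-\iota_bx_a),
\]
and the two terms cancel.

\emph{Degree at least $2$.} All terms vanish, since $f$ and $m$ are supported in degree $0$ and $m'$ in degrees $0$ and $1$.
\end{proof}

\appendix
\section{Comparison with Dehling's cooperad}\label{A:comp}

We identify the part of $\LieD$ of degree at most $4$ with the dg cooperad $\LieD_3$ of \cite[Sections 2.2 and 2.3]{Deh}. The orbits of nondegenerate bar words in this range correspond bijectively to Dehling's generators:
\begin{gather*}
l_r=[1|\cdots|r]\quad(r\leq5),\qquad l_{r;i}=[1|\cdots|(i{+}1)\,i|\cdots|r]\quad(i<r\leq4),\\
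l_{2;1,1}=[212],\qquad l_{2;1,1,1}=[2121],\\
l_{3;1,1}=[212|3],\qquad l_{3;1,2}=[321],\qquad l_{3;2,2}=[1|323].
\end{gather*}
Here each word is tensored with the generator of $\LieK$.

By the last paragraph of the proof of Lemma \ref{lm:coass}, the decomposition of $l_r$ is the sum over all partitions, with parts ordered by their maxima, and with the signs of $\LieK$. This is the decomposition of $\LeibK$, which Dehling uses for these generators. The maps to $\LieK$ agree as well.

\emph{The differential.} The boundary of $l_{r;i}$ consists of two linear orders that differ by the transposition $(i\ i{+}1)$. The boundaries of $l_{2;1,1}$, $l_{2;1,1,1}$, $l_{3;1,1}$ and $l_{3;2,2}$ each consist of two words, obtained by erasing the first or the last letter of the long block. The boundary of $[321]$ is the hexagon
\[
[21|3],\quad[31|2],\quad[32|1],\quad[1|32],\quad[2|31],\quad[3|21].
\]
These are exactly the terms of Dehling's differential, and all coefficients are $\pm1$. In each case the cycles of the augmented complex supported on these terms form a group of rank one. We can therefore choose the signs of the generators, by induction on the degree, so that the two differentials coincide.

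\emph{The decomposition.} Formula \eqref{eq:Delta} gives the following nondegenerate terms of the maps $\Delta_J$ with $2\leq|J|<r$. Each has coefficient $\pm1$.
\begin{align*}
l_{3;1}&:\ l_2(l_{2;1}(1,2),3).\\
l_{3;2}&:\ l_{2;1}(l_2(1,2),3),\ \ l_2(1,l_{2;1}(2,3)),\ \ l_{2;1}(2,l_2(1,3)).\\
l_{3;1,1}&:\ l_2(l_{2;1,1}(1,2),3).\\
l_{3;2,2}&:\ l_{2;1,1}(l_2(1,2),3),\ \ l_2(1,l_{2;1,1}(2,3)),\ \ l_{2;1,1}(2,l_2(1,3)).\\
l_{3;1,2}&:\ l_{2;1}(l_{2;1}(1,2),3),\ \ l_{2;1}(1,l_{2;1}(2,3)),\ \ l_{2;1}(2,l_{2;1}(1,3)),\ \ l_{2;1,1}(2,l_2(3,1)).\\
l_{4;1}&:\ l_2(l_{3;1}(1,2,3),4),\ \ l_2(3,l_{3;1}(1,2,4)),\ \ l_3(l_{2;1}(1,2),3,4),\ \ l_{3;1}(1,2,l_2(3,4)).\\
l_{4;2}&:\ l_2(l_{3;2}(1,2,3),4),\ \ l_2(1,l_{3;1}(2,3,4)),\ \ l_3(1,l_{2;1}(2,3),4),\\
&\quad l_{3;1}(l_2(1,2),3,4),\ \ l_{3;1}(2,l_2(1,3),4),\ \ l_{3;1}(2,3,l_2(1,4)).\\
l_{4;3}&:\ l_{2;1}(l_3(1,2,3),4),\ \ l_{2;1}(3,l_3(1,2,4)),\ \ l_2(1,l_{3;2}(2,3,4)),\ \ l_2(2,l_{3;2}(1,3,4)),\\
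&\quad l_3(1,2,l_{2;1}(3,4)),\ \ l_{3;2}(l_2(1,2),3,4),\ \ l_{3;2}(1,l_2(2,3),4),\ \ l_{3;2}(2,l_2(1,3),4),\\
&\quad l_{3;2}(1,3,l_2(2,4)),\ \ l_{3;2}(2,3,l_2(1,4)).
\end{align*}
These are exactly the two-vertex terms in Dehling's formulas. The last term for $l_{3;1,2}$ is the only one that comes from a cut with two parts.

It remains to compare signs, which we do by induction on the degree. Both decompositions are equivariant chain maps. So for a generator $x$ in the list and a fixed $J$, the difference of the two values of $\Delta_Jx$ is a cycle supported on the listed terms that belong to $J$. With one exception there is at most one such term, and its boundary is nonzero. The exception is $x=[321]$ with $J=\{1,3\}$, where the terms are $[{*}2]\otimes[31]$ and $[{*}2{*}]\otimes[3|1]$. Their boundaries are nonzero, and only the first has a component of bidegree $(0,1)$, so they are linearly independent. Hence the difference vanishes in all cases.

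The partial decompositions determine a cooperad, so the two dg cooperads are isomorphic. This completes the proof of Theorem \ref{thm:main}.

\end{document}
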